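\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[Search for cycles by time-varying averaging]{Search for cycles by time-varying averaging: the exact range of multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We let the $N$ coefficients of the averaging method for $T$-cycles depend on time, and find exactly how large an interval of multipliers can then be stabilized. Its left end is $-M_L$, where $L=(N-1)T+1$ is the length of the prehistory and $M_L\approx 2.2767\,L^2$ is explicit. Periodic convex coefficients come arbitrarily close to this value, and no sequence of real coefficients exceeds it. The gain over the generalized Suffridge polynomials is a factor of order $T^2$. We also treat complex multipliers, and sharpen the Dmitrishin--Stokolos--Tohaneanu asymptotic formula to a two-sided estimate valid for all $N$ and all $T\ge3$.
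\end{abstract}

\section{Introduction}

\subsection{Settings}
Let $A\subset\mathbb R^m$ be convex, and suppose that the system
\begin{equation}\label{system}
x_{n+1}=f(x_n),\qquad f:A\to A,
\end{equation}
has a $T$-cycle $(x_n^*)_{n\in\mathbb Z}$, near which $f$ is defined and of class $C^1$. Put
\[
D_n=Df(x_n^*),\qquad \Lambda_n=D_{n+T-1}\cdots D_{n+1}D_n .
\]
The eigenvalues of $\Lambda_n$ do not depend on $n$ and are the multipliers of the cycle. We know only a set $K$ that contains them, and we want one control that makes every such cycle attracting.

Control of chaos goes back to Ott, Grebogi and Yorke \cite{OGY} (1990), and delayed feedback to Pyragas \cite{P} (1992). In 1996 de Sousa Vieira and Lichtenberg \cite{VL} proposed to feed back past values of $f$. With several delays this gives the averaging method
\begin{equation}\label{const}
x_{n+1}=\sum_{j=1}^Na_jf(x_{n-(j-1)T}),\qquad \sum_{j=1}^Na_j=1 .
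\end{equation}
The supremum of those $M$ for which \eqref{const} can stabilize all multipliers in $(-M,1)$ is $\cot^2\frac{\pi}{2(N+1)}$ for $T=1$ and $N^2$ for $T=2$ \cite{DH,DKKS}. Solyanik \cite{Sol} studied the order of growth in $N$ for various sets $K$.

In 2018 Dmitrishin, Stokolos and Tohaneanu \cite{DST} considered $T\ge3$. They conjectured that generalized Suffridge polynomials give the best range, and that it equals $P_N^{-T}$, where $P_N$ is a product of cotangents recalled in Section 9. Their main theorem states that
\begin{equation}\label{dst}
P_N^{-T}\sim c_TN^2\quad(N\to\infty),\qquad c_T=\pi^{T-2}\,\Gamma\Bigl(\frac12+\frac1T\Bigr)^{-2T}.
\end{equation}
These polynomials were studied further in \cite{DSST,O}. The constants $c_T$ stay below $5.15$, although the prehistory used in \eqref{const} has length
\[
L=(N-1)T+1 .
\]

The work closest to ours is the average predictive control of Dmitrishin, Iacob and Stokolos \cite{DIS} (2019), which develops a method of Polyak \cite{Pol}. It replaces $f$ by a fixed combination of its iterates, and for $T=1$ it reaches $\cot^2\frac\pi{4N}\approx1.62N^2$. Gains that vary in time were used by Schuster and Stemmler \cite{SS} to overcome limitations of linear feedback. There are also semilinear controls \cite{DSSF}, which feed back past states together with values of $f$. They form a different class, to which our upper bounds do not apply.

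In this paper we keep the delays of \eqref{const} and its cost of one evaluation of $f$ per step, but let the $a_j$ depend on $n$. We prove that the best range is then exactly
\begin{equation}\label{ML}
M_L=(L^2-1)\sinh^2\tau_L-1,\qquad\text{where}\quad L\tanh\frac{\tau_L}{L}\,\tanh\tau_L=1,\quad \tau_L>0 .
\end{equation}
Thus $c_TN^2$ is replaced by $\kappa T^2N^2$ with $\kappa=2.2767\ldots$. The result does not depend on the conjectures of \cite{DST}, and it does not decide them.

Sections 2 and 3 reduce the problem, for any compact $K$, to one about polynomials with a high order zero at the origin. Sections 4--6 estimate these polynomials and give the coefficients. Section 7 contains the main theorem, which also gives the best speed of convergence. Section 8 treats short prehistories, discs of multipliers and multipliers greater than one. In Section 9 we sharpen \eqref{dst} and compare the two ranges. Section 10 gives two examples.

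\section{Average system}

Fix $N\ge2$ and $T\ge1$, and consider
\begin{equation}\label{ave}
x_{n+1}=\sum_{j=1}^Na_j(n)f(x_{n-(j-1)T}),\qquad \sum_{j=1}^Na_j(n)=1,\qquad n\ge0,
\end{equation}
with initial data $x_{1-L},\dots,x_0$. The real sequence $(a_j(n))$ is chosen in advance, and we call it a \emph{schedule}. Every $T$-cycle of \eqref{system} solves \eqref{ave}. A schedule is \emph{convex} if all $a_j(n)\ge0$, and then $A$ remains invariant.

A schedule \emph{stabilizes} a set $K\subset\mathbb C$ if, for all $m$ and $f$, every $T$-cycle with multipliers in $K$ is a locally asymptotically stable solution of \eqref{ave}. It does so \emph{with factor} $\rho<1$ if, in addition, $x_n-x_n^*=O(\rho^n)$ for the solutions that start close to the cycle.

We ask: {\it which sets can be stabilized with given $N$ and $T$, and how fast?}

\section{Stability analysis}

The linearization of \eqref{ave} along the cycle is
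\begin{equation}\label{lin}
y_{n+1}=D_n\sum_{j=1}^Na_j(n)\,y_{n-(j-1)T}.
\end{equation}
Write $\|Q\|_K=\sup_K|Q|$. For $k\ge1$ let
\[
\cQ_k=\Bigl\{Q(\mu)=\sum_{i=k}^{kL}q_i\mu^i:\ q_i\in\mathbb R,\ Q(1)=1\Bigr\}.
\]

\begin{theorem}\label{crit}
Let $K\subset\mathbb C$ be compact and symmetric about the real axis. A periodic schedule stabilizing $K$ exists if and only if $\|Q\|_K<1$ for some $k$ and some $Q\in\cQ_k$.
\end{theorem}

We need two lemmas. For $\mu\in\mathbb C$ choose $T$ distinct points $x_n^*$ in $\mathbb R$ if $\mu$ is real, and in $\mathbb R^2=\mathbb C$ otherwise. Let $f_\mu$ be a smooth self-map of this space which equals $x_{n+1}^*+D_n(x-x_n^*)$ near $x_n^*$, where $D_n=\mu$ for $n\equiv-1\pmod T$ and $D_n=1$ otherwise. The multipliers of this cycle are $\mu$ and $\bar\mu$, and near the cycle the deviations $x_n-x_n^*$ satisfy \eqref{lin} exactly. Let $y_n(\mu)$ be the solution of \eqref{lin} with $y_{1-L}=\dots=y_0=1$.

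\begin{lemma}\label{paths}
For every schedule and every $k\ge1$ we have $y_{kLT}\in\cQ_k$.
\end{lemma}

\begin{proof}
Expand $y_{kLT}$ by \eqref{lin} until all indices are at most $0$. Each application lowers an index by a number between $1$ and $L$ that is congruent to $1$ modulo $T$. Hence $y_{kLT}$ is a real linear combination, with coefficients independent of $\mu$, of the products
\[
D_{-1}D_{-2}\cdots D_{-i}=\mu^{\lceil i/T\rceil},\qquad kT\le i\le kLT .
\]
For $\mu=1$ the solution is identically $1$.
\end{proof}

\begin{lemma}\label{blocks}
Let $Q=\mu^kr_1\cdots r_{kT}$, where the $r_i$ are real polynomials of degree at most $N-1$ with $r_i(1)=1$. There is a schedule of period $kLT$ which stabilizes $\{\mu:|Q(\mu)|<1\}$. It stabilizes $K$ with any factor $\rho$ such that $\|Q\|_K<\rho^{kLT}<1$. It is convex if the $r_i$ have non-negative coefficients.
\end{lemma}

\begin{proof}
Given $r(\mu)=\sum_{i=0}^{N-1}b_i\mu^i$ with $r(1)=1$, define a \emph{block} of $L$ steps starting at time $s$. Its first $L-1$ steps are $x_{n+1}=f(x_n)$, and the last one is
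\begin{equation}\label{block}
x_{s+L}=\sum_{i=0}^{N-1}b_if(x_{s+iT}).
\end{equation}
All these steps have the form \eqref{ave}. (The map $x_s\mapsto x_{s+L}$ is one predictive step of \cite{DIS}.) In \eqref{lin} we get $y_{s+iT}=\Lambda_s^iy_s$, and so $y_{s+L}=D_sr(\Lambda_s)y_s$.

Run the blocks for $r_1,\dots,r_{kT}$ one after another, and repeat periodically. One period acts as a $C^1$ map $G:x_0\mapsto x_{kLT}$ that fixes $x_0^*$. Since $L\equiv1\pmod T$ and $D_n\Lambda_n=\Lambda_{n+1}D_n$,
\[
DG(x_0^*)=D_{kT-1}\cdots D_0\,(r_1\cdots r_{kT})(\Lambda_0)=Q(\Lambda_0).
\]
The eigenvalues of this matrix are the values of $Q$ at the multipliers. In a suitable norm, $G$ therefore contracts near $x_0^*$ by any factor that exceeds their moduli. The intermediate states are $C^1$ functions of the state at the start of the period, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
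Suppose that a periodic schedule stabilizes $K$. Apply it to the maps $f_\mu$, $\mu\in K$. The monodromy matrix of \eqref{lin} is continuous in $\mu$ and has spectral radius less than $1$ on $K$. By compactness its powers tend to $0$ uniformly on $K$. So $\|y_{kLT}\|_K<1$ for large $k$, and Lemma \ref{paths} gives the required polynomial.

Conversely, let $Q\in\cQ_k$ and $\|Q\|_K<1$. Passing to $Q^2$, we may assume that $k$ is even. The polynomial $Q/\mu^k$ has degree at most $kT(N-1)$. So it is a product of $kT(N-1)/2$ real polynomials of degree at most two, each equal to $1$ at $\mu=1$. If $N$ is odd, we collect them in groups of $(N-1)/2$ and use Lemma \ref{blocks}.

If $N$ is even, we collect them into $kT/2$ products $rS$ with $\deg r\le N-2$, $\deg S\le N$ and $r(1)=S(1)=1$. After a small perturbation of each $S$, which preserves $S(1)=1$ and $\|Q\|_K<1$, we can write
\[
r=\sum_{i=0}^{N-2}b_i\mu^i,\qquad S=\sigma(\alpha+\beta\mu)+\sum_{i=1}^{N-1}e_i\mu^{i+1},\qquad \alpha+\beta=1,\quad\beta\ne0 .
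\]
We realize $rS$ by a double block of $2L$ steps, described here from time $0$. All its steps are $x_{n+1}=f(x_n)$, except
\begin{align*}
x_{L-T}&=\sum_{i=0}^{N-2}b_if(x_{iT}),&
x_L&=\alpha\sum_{i=0}^{N-2}b_if(x_{iT})+\beta f(x_{L-1}),\\
x_{L+1}&=\frac{f(x_L)-\alpha f(x_{L-T})}{\beta},&
x_{2L}&=\sigma f(x_L)+\sum_{i=1}^{N-1}e_if(x_{L+iT}).
\end{align*}
These steps have the form \eqref{ave}. With $v=D_0r(\Lambda_0)y_0$ we find in turn
\[
y_{L-T}=v,\quad y_L=(\alpha+\beta\Lambda_1)v,\quad y_{L+1}=D_1\Lambda_1v,\quad y_{L+iT}=\Lambda_1^{i+1}v\quad(1\le i\le N-1).
\]
Hence $y_{2L}=D_1S(\Lambda_1)v=D_1D_0\,(rS)(\Lambda_0)y_0$. We join the $kT/2$ double blocks and conclude as in Lemma \ref{blocks}.
\end{proof}

\section{Optimization problem}

For negative multipliers we have to minimize $\|Q\|_{[-M,0]}$ over $\cQ_k$. Polynomials with a zero whose order is a fixed fraction of the degree are the \emph{incomplete polynomials} of Lorentz. The next lemma is a form of the growth estimate of Kemperman and Lorentz \cite{KL}, and we include its short proof.

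On $\Omega=\overline{\mathbb C}\setminus[L^{-2},1]$ define
\[
w(x)=\sqrt{\frac{L^{-2}-x}{1-x}},\quad \Re w>0,\qquad
h(x)=\Bigl(\frac{1+w}{1-w}\Bigr)^L\,\frac{Lw-1}{Lw+1}.
\]
For $M>0$ put
\begin{equation}\label{H}
w_M=w(-1/M)=\frac1L\sqrt{\frac{M+L^2}{M+1}},\qquad H_L(M)=h(-1/M).
\end{equation}
As $M$ increases from $0$ to $\infty$, $w_M$ decreases from $1$ to $1/L$. So $H_L(M)$ decreases strictly from $\infty$ to $0$.

\begin{lemma}\label{lower}
Every $Q\in\cQ_k$ satisfies $\|Q\|_{[-M,0]}\ge H_L(M)^{-k}$.
\end{lemma}

\begin{proof}
The function $w$ maps $\Omega$ conformally onto the right half-plane, with $w(0)=1/L$ and $w(\infty)=1$. Thus $h$ has a simple zero at $0$, a pole of order $L$ at $\infty$, and no other zeros or poles. Also $|h|\to1$ at $\partial\Omega$. Therefore $Q(-Mx)/h(x)^k$ is holomorphic in $\Omega$, and by the maximum principle its modulus is at most $\|Q\|_{[-M,0]}$. Take $x=-1/M$.
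\end{proof}

\section{Case $k=1$ - Chebyshev polynomials}

Let $\mathcal T_L$ be the Chebyshev polynomial and $c=\cos\frac\pi{2L}$ its largest zero. Then
\[
Q(\mu)=\frac{\mathcal T_L\bigl(c+(1+c)\mu/M\bigr)}{\mathcal T_L\bigl(c+(1+c)/M\bigr)}
\]
belongs to $\cQ_1$ when the denominator is non-zero. The numerator is bounded by $1$ on $[-M,0]$, and the denominator exceeds $1$ when
\begin{equation}\label{cheb}
M<\frac{1+c}{1-c}=\cot^2\frac\pi{4L}\sim\frac{16}{\pi^2}L^2 .
\end{equation}
Apart from $0$, the polynomial $Q$ has $T(N-1)$ zeros, all negative. Dividing them into $T$ groups of $N-1$, we obtain from Lemma \ref{blocks} a convex schedule of period $LT$ that stabilizes $[-M,1)$.

For $T=1$ this is essentially Theorem 4.4 of \cite{DIS}. For $T>1$ the point is to give each block different zeros, as in Richardson's cyclic iteration for linear equations. The range \eqref{cheb} is not the best one, and to go further we let $k$ grow.

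\section{General $k$ - Jacobi polynomials}

Let $d=k(L-1)$, and let
\[
J_k(x)=\sum_{j=0}^d\binom{d+2k}{j}\binom dj(x-1)^jx^{d-j}
\]
be the Jacobi polynomial with parameters $(0,2k)$ at the point $2x-1$. It is orthogonal on $[0,1]$ for the weight $x^{2k}$. Its zeros $\xi_1,\dots,\xi_d$ lie in $(0,1)$, and $J_k(1)=1$. If a weight $W$ is non-decreasing on $[0,1]$ and $p$ is one of its orthogonal polynomials, then $\sqrt W|p|$ is largest at $x=1$ \cite[Theorem 7.2]{Sz}. Hence $Z_k(x)=x^kJ_k(x)$ satisfies
\begin{equation}\label{Z}
|Z_k(x)|\le1,\qquad 0\le x\le1 .
\end{equation}
We set
\begin{equation}\label{Qk}
Q_k(\mu)=\frac{Z_k(-\mu/M)}{Z_k(-1/M)}=\mu^k\prod_{i=1}^d\frac{\mu+M\xi_i}{1+M\xi_i}\in\cQ_k .
\end{equation}
To obtain the schedule, divide the $d=kT(N-1)$ linear factors into $kT$ groups of $N-1$ in any way. Multiply out each group and use its coefficients, which are positive, in \eqref{block}.

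Saff and Varga \cite{SV} used Jacobi polynomials to show that Lorentz's theorem on incomplete polynomials is sharp. We need an estimate that is uniform in $L$.

\begin{lemma}\label{upper}
For all $k\ge1$ and $M>0$,
\[
\|Q_k\|_{[-M,0]}=\frac1{|Z_k(-1/M)|}\le\sqrt{1+24kLw_M}\;H_L(M)^{-k}.
\]
\end{lemma}

\begin{proof}
The equality follows from \eqref{Z} and $Z_k(1)=1$. Write $s=1/M$, $\theta=1/L$ and $w=w_M$, so that
\[
s=\frac{w^2-\theta^2}{1-w^2},\qquad 1+s=\frac{1-\theta^2}{1-w^2}.
\]
Put
\[
p=\frac{1-\theta}{1+w},\qquad q=\frac{w-\theta}{1+w},\qquad t=\frac{1-w^2}{(w+\theta)(1+\theta)}.
\]
Then $0<p,q<1$, $p/(1-p)=(1+s)t$ and $q/(1-q)=st$. Let $X$ be the sum of two independent binomial variables with parameters $(d+2k,p)$ and $(d,q)$. We have
\[
\Pr(X=d)=(1-p)^{d+2k}(1-q)^d\,t^d\sum_{j=0}^d\binom{d+2k}{j}\binom dj(1+s)^js^{d-j},
\]
and the last sum is $|J_k(-s)|$. Since $1-p=\frac{w+\theta}{1+w}$ and $1-q=\frac{1+\theta}{1+w}$,
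\[
\frac{s}{t^{L-1}(1-p)^{L+1}(1-q)^{L-1}}=\frac{w-\theta}{w+\theta}\Bigl(\frac{1+w}{1-w}\Bigr)^L=H_L(M).
\]
Therefore $|Z_k(-s)|=H_L(M)^k\Pr(X=d)$. Moreover,
\[
\mathbb EX=k(L+1)p+k(L-1)q=d,\qquad \operatorname{Var}X=\frac{2kLw(1-\theta^2)}{(1+w)^2}\le2kLw .
\]
If a sum of independent Bernoulli variables has an integer mean, then the mean is its most probable value \cite{Da}. So if $U$ is uniform on $[0,1]$ and independent of $X$, the density of $X+U$ is at most $\Pr(X=d)$. A density bounded by $B$ has variance at least $1/(12B^2)$. Thus $\Pr(X=d)^{-2}\le12\operatorname{Var}X+1$, which proves the lemma.
\end{proof}

\section{The exact range of multipliers}

Let $\tau_\infty=1.19967\ldots$ be the positive root of $\tau\tanh\tau=1$, and let $\kappa=\sinh^2\tau_\infty=2.2767\ldots$. (The number $\kappa^{-1/2}=0.6627\ldots$ is the Laplace limit.) Denote the open unit disc by $\mathbb D$.

\begin{theorem}\label{main}
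Let $N\ge2$, $T\ge1$, $L=(N-1)T+1$, and let $M_L$ be given by \eqref{ML}.
\begin{enumerate}
\item[(a)] If $0<M<M_L$, the convex periodic schedule built from \eqref{Qk} stabilizes $[-M,0]\cup\mathbb D$ for all large $k$. When $M\ge M_L/2$, it suffices that $(M_L/M)^{2k}>1+34k$.
\item[(b)] If $M>M_L$, no schedule, periodic or not, stabilizes $(-M,0)$. For each schedule there is a scalar map with a $T$-cycle whose multiplier lies in $(-M,0)$ and which is not Lyapunov stable for \eqref{ave}.
\item[(c)] If $0<M<M_L$, the infimum of the factors with which $[-M,0]$ can be stabilized is $H_L(M)^{-1/(LT)}$. It is the same over all schedules and over convex periodic ones.
\item[(d)] We have $M_L\ge2L^2$ and $M_L=\kappa L^2-\frac{\kappa+1}3+O(L^{-2})$.
\end{enumerate}
\end{theorem}

For a non-periodic schedule, stability need not be uniform in $\mu$. We handle this by the following variant of Leja's polynomial lemma.

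\begin{lemma}\label{pointwise}
Let $Y_k\in\cQ_k$ for all $k\ge1$, and let $0<\lambda<1/H_L(M)$. Then there is $\mu\in(-M,0)$ with $\sup_k\lambda^{-k}|Y_k(\mu)|=\infty$.
\end{lemma}

\begin{proof}
Suppose that the supremum is finite for every $\mu\in(-M,0)$. Given $0<\delta<1$, it is then bounded by some constant $C$ on a subset of measure at least $(1-\delta)M$. The Remez inequality \cite[Theorem 5.1.1]{BE} says that a real polynomial of degree at most $n$, bounded by $1$ on such a subset, is bounded on the whole interval by $\mathcal T_n\bigl(\frac{1+\delta}{1-\delta}\bigr)$. Together with Lemma \ref{lower} it gives
\[
H_L(M)^{-k}\le\|Y_k\|_{[-M,0]}\le C\lambda^k\Bigl(\frac{1+\sqrt\delta}{1-\sqrt\delta}\Bigr)^{kL}.
\]
Take $k$-th roots, let $k\to\infty$, and then let $\delta\to0$. We get $1/H_L(M)\le\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first solve $H_L(M)=1$. If $w_M=\tanh(\tau/L)$, then
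\[
H_L(M)=e^{2\tau}\,\frac{Lw_M-1}{Lw_M+1},
\]
and this equals $1$ exactly when $Lw_M=\coth\tau$, that is, when $\tau=\tau_L$. By \eqref{H} we then have $(L^2-1)/(M+1)=\coth^2\tau_L-1$, so $M=M_L$. Thus $H_L(M)>1$ for $M<M_L$, and $H_L(M)<1$ for $M>M_L$.

(d) From $L\tanh(\tau/L)<\tau$ we get $\tau_L>\tau_\infty$, and hence
\begin{equation}\label{easy}
M_L>\kappa(L^2-1)-1 .
\end{equation}
The right side exceeds $2L^2$ for $L\ge4$. The values $M_2=8$ and $M_3=9+6\sqrt3$ are computed in Section 8.1. Next, $L\tanh(\tau/L)=\tau-\tau^3/(3L^2)+O(L^{-4})$, and the derivative of $\tau\tanh\tau$ at $\tau_\infty$ is $\tau_\infty$. The implicit function theorem gives $\tau_L=\tau_\infty+\tau_\infty/(3L^2)+O(L^{-4})$. As $\tau_\infty\sinh\tau_\infty=\cosh\tau_\infty$, it follows that
\[
\sinh^2\tau_L=\kappa+\frac{2(\kappa+1)}{3L^2}+O(L^{-4}).
\]
Substitution in \eqref{ML} proves (d).

(a) The polynomial $Q_k$ has positive coefficients with sum $1$, so $|Q_k(\mu)|\le|\mu|^k<1$ in $\mathbb D$. By Lemma \ref{upper}, $\|Q_k\|_{[-M,0]}<1$ as soon as
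\[
H_L(M)^{2k}>1+24kLw_M,
\]
which holds for large $k$. Lemma \ref{blocks} gives the first claim. For the second, write $\theta=1/L$ and $w=w_M$, so that $M=(1-w^2)/(w^2-\theta^2)$. Differentiation gives
\[
\frac{d\log H_L}{dw}=\frac{2Lw^2(1-\theta^2)}{(1-w^2)(w^2-\theta^2)}=-Lw\,\frac{d\log M}{dw}.
\]
Since $Lw>1$, we obtain $H_L(M)\ge M_L/M$. If $M\ge M_L/2$, then $M\ge L^2$ by (d). Hence $Lw_M<\sqrt2$ and $24Lw_M<34$.

(b) Apply Lemma \ref{pointwise} with $\lambda=1$ to $Y_k=y_{kLT}$, which lies in $\cQ_k$ by Lemma \ref{paths}. It yields $\mu\in(-M,0)$ for which $y_n(\mu)$ is unbounded. Suppose the cycle of $f_\mu$ were Lyapunov stable. For small $\varepsilon>0$, the solution with initial data $x_n^*+\varepsilon$ would stay where $f_\mu$ is affine. It would then equal $x_n^*+\varepsilon y_n(\mu)$ for all $n$, which is impossible.

(c) By Lemmas \ref{blocks} and \ref{upper}, every factor between $H_L(M)^{-1/(LT)}$ and $1$ is achieved when $k$ is large. Conversely, if a schedule achieves the factor $\rho$, then $y_{kLT}(\mu)=O(\rho^{kLT})$ for each $\mu\in(-M,0)$, by the argument in (b). Lemma \ref{pointwise} gives $\rho^{LT}\ge1/H_L(M)$.
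\end{proof}

By (a), the number $k$ needed to reach a given fraction of $M_L$ does not depend on $N$ or $T$.

We can also compare with \emph{all} constant coefficients. The characteristic polynomial of \eqref{const} is $\zeta^L-\mu\bigl(\sum_ja_j\zeta^{N-j}\bigr)^T$ (see \cite{DST}). It is also the characteristic polynomial of a scheme \eqref{const} for fixed points with $L$ coefficients. By \cite{DH}, the range of \eqref{const} is therefore at most $\cot^2\frac\pi{2(L+1)}$. This is less than $M_L/2$ for all $L\ge2$, by (d).

\section{Some particular cases}

\subsection{Short prehistory}
The equation $H_L=1$ is algebraic in $w$. For $L=2,3,4$ it reads $3w^2=1$, $3w^4+6w^2=1$ and $15w^4+10w^2=1$. Using $M=(1-w^2)/(w^2-L^{-2})$, we obtain the following values for $N=2$, where $P_2^{-T}=(1+2/T)^T$.
\[
\begin{array}{c|c|c|l}
T&P_2^{-T}&\text{range \eqref{cheb}}&M_{T+1}\\ \hline
1&3&5.82\ldots&8\\
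2&4&13.92\ldots&9+6\sqrt3=19.39\ldots\\
3&4.62\ldots&25.27\ldots&(448+160\sqrt{10})/27=35.33\ldots
\end{array}
\]
As $T\to\infty$, the second column stays below $e^2$, while the last one grows like $\kappa T^2$.

\subsection{A disc of multipliers}
The discs $K_R=\{\mu:|\mu+R|\le R\}$ are the other standard family of sets. For $T=1$ the constant coefficients in \cite{DSSF} cover $R<N/2$. The function
\[
G_L(R)=(1+1/R)^L\,H_L\bigl(4R(R+1)\bigr)
\]
decreases strictly from $\infty$ to $0$. Let $R_L$ be the root of $G_L(R)=1$.

\begin{theorem}
A periodic schedule stabilizing $K_R$ exists if and only if $R<R_L$. Moreover, $R_L/L\to\frac12\sinh\tau_*=1.116\ldots$, where $\tau_*>0$ solves $\tau\tanh(\tau/2)=1$.
\end{theorem}

\begin{proof}
We pass from the circle to an interval, as Lachance, Saff and Varga \cite{LSV} did for polynomials with a prescribed zero. Put $z=1+\mu/R$ and $x=-(z-1)^2/(4z)$. Then $K_R$ becomes $|z|\le1$, the unit circle is mapped onto $[0,1]$, and $\mu=1$ corresponds to $x=-1/(4R(R+1))$.

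Let $\gamma$ be the arc of the unit circle on which $x\in[L^{-2},1]$. The function $z^Lh(x(z))$ is meromorphic outside $\gamma$, and its modulus tends to $1$ at $\gamma$. It has a double zero at $z=1$, a pole of order $2L$ at $\infty$, and no other zeros or poles. So for $Q\in\cQ_k$ the quotient $Q^2/(z^Lh)^k$ is holomorphic outside $\gamma$. The maximum principle gives $1\le G_L(R)^k\|Q\|_{K_R}^2$. By Theorem \ref{crit}, no periodic schedule exists for $R\ge R_L$.

Now let $R<R_L$. The function $z^{kL}Z_k(x(z))$ is a real polynomial in $\mu$ of degree $2kL$, divisible by $\mu^{2k}$. By \eqref{Z} it is bounded by $1$ on $K_R$. By Lemma \ref{upper} its modulus at $\mu=1$ is at least $G_L(R)^k/\sqrt{1+24kL}$, which tends to infinity. After normalization it belongs to $\cQ_{2k}$, and Theorem \ref{crit} applies.

Finally, fix $\tau>0$ and take $R=\frac L2\sinh\tau$, $M=4R(R+1)$. As $L\to\infty$ we have $Lw_M\to\coth\tau$, and so
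\[
\log G_L(R)\to\frac2{\sinh\tau}+2\coth\tau-2\tau=2\Bigl(\coth\frac\tau2-\tau\Bigr).
\]
The limit is positive for $\tau<\tau_*$ and negative for $\tau>\tau_*$.
\end{proof}

\subsection{Multipliers greater than one}
Constant real coefficients never stabilize a multiplier $\mu>1$, because the characteristic polynomial is then negative at $\zeta=1$. Periodic schedules have no such restriction. Let $K\subset\mathbb R\setminus\{1\}$ be compact, and take $B>\max_K(\mu-1)^2$. For large $i$ the polynomial $\mu\bigl(1-(\mu-1)^2/B\bigr)^i$ has norm less than $1$ on $K$. It lies in $\cQ_1$ once $L>2i$, so $K$ can then be stabilized by Theorem \ref{crit}.

\section{The estimate for the product of cotangents}

In this section $T\ge3$, $\alpha=2/T$ and $\nu=N-1+\alpha$. The product considered in \cite{DST} is
\[
P_N=\prod_{j=1}^{(N-1)/2}\cot^2\frac{\pi(2j-1+\alpha)}{2\nu}\quad(N\text{ odd}),\qquad
P_N=\frac1\nu\prod_{j=1}^{(N-2)/2}\cot^2\frac{\pi(2j-1+\alpha)}{2\nu}\quad(N\text{ even}).
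\]
To compare $M_L$ with $P_N^{-T}$ for every $N$ and $T$, we need more than the limit \eqref{dst}. The next theorem contains that limit, and its proof is independent of \cite{DST}.

\begin{theorem}\label{cot}
For all $T\ge3$ and $N\ge1$,
\[
P_N^{-T}=c_T\Bigl(N-1+\frac2T\Bigr)^2e^{\varepsilon},\qquad 0<\varepsilon<\frac{\pi^2(1-4/T^2)}{18\,\nu^2}.
\]
The upper bound differs from $\varepsilon$ by $O(\nu^{-4})$, with an absolute constant. Also $c_T<16e^{2\gamma_0}/\pi^2<5.143$, where $\gamma_0$ is Euler's constant.
\end{theorem}

\begin{proof}
We use the classical integrals
\[
\log\cot\frac{\pi x}2=\int_0^\infty\frac{\sinh((1-2x)t)}{t\cosh t}\,dt\quad(0<x<1),\qquad
\log\nu=\int_0^\infty\frac{\tanh\nu s-\tanh s}{s}\,ds .
\]
In the first one take $x=(2j-1+\alpha)/\nu$ and $t=\nu s$. After multiplication by $2\sinh2s$, the sum of the numerators over $1\le j\le n$ telescopes. This gives
\[
\sum_{j=1}^n\log\cot^2\frac{\pi(2j-1+\alpha)}{2\nu}
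=\int_0^\infty\frac{\cosh((\nu-2\alpha)s)-\cosh((\nu-2\alpha-4n)s)}{s\,\sinh2s\,\cosh\nu s}\,ds .
\]
The second term of the numerator is $\cosh\nu s$ for odd $N$, and $\cosh((\nu-2)s)$ for even $N$. Since
\[
\frac{\cosh\nu s-\cosh((\nu-2)s)}{\sinh2s\,\cosh\nu s}=\tanh\nu s-\tanh s,
\]
the difference between the two cases is $\log\nu$, and it cancels the factor $1/\nu$. So for both parities
\[
\log P_N=\int_0^\infty\frac{\cosh2\alpha s-1-\tanh\nu s\,\sinh2\alpha s}{s\sinh2s}\,ds .
\]
Adding $\alpha\log\nu$, we find
\begin{equation}\label{rep}
\log(\nu^\alpha P_N)=C(\alpha)-\alpha\int_0^\infty(1-\tanh\nu s)\,g(s)\,\frac{ds}s,
\end{equation}
where
\[
g(s)=1-\frac{\sinh2\alpha s}{\alpha\sinh2s},\qquad
C(\alpha)=\int_0^\infty\Bigl(\frac{e^{-2\alpha s}-1}{\sinh2s}+\alpha(1-\tanh s)\Bigr)\frac{ds}s .
\]
The last integrand vanishes for $\alpha=0$ and for $\alpha=1$, and
\[
C''(\alpha)=\int_0^\infty\frac{4se^{-2\alpha s}}{\sinh2s}\,ds=\frac12\sum_{n\ge0}\Bigl(n+\frac{1+\alpha}2\Bigr)^{-2}.
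\]
The function $(\alpha-1)\log\pi+2\log\Gamma(\frac{1+\alpha}2)$ has the same three properties, so it equals $C(\alpha)$. Thus $e^{-TC(\alpha)}=c_T$, and \eqref{rep} gives the formula of the theorem with
\[
\varepsilon=2\int_0^\infty(1-\tanh\nu s)\,g(s)\,\frac{ds}s .
\]

Let $u_n=4s^2/(\pi n)^2$, so that $\sum_{n\ge1}u_n=2s^2/3$. The product formula for $\sinh$ shows that
\[
g(s)=1-\prod_{n\ge1}\Bigl(1-(1-\alpha^2)\frac{u_n}{1+u_n}\Bigr).
\]
Hence $0<g(s)<\frac23(1-\alpha^2)s^2$. The upper bound differs from $g(s)$ by $O(s^4)$, uniformly in $s>0$ and $\alpha$. As $\int_0^\infty s(1-\tanh\nu s)\,ds=\pi^2/(24\nu^2)$, both claims about $\varepsilon$ follow.

Finally, $C$ is strictly convex and $C(0)=0$. Therefore
\[
\log c_T=-\frac{2C(\alpha)}\alpha<-2C'(0)=2\bigl(\gamma_0+\log(4/\pi)\bigr). \qedhere
\]
\end{proof}

\begin{corollary*}
For all $T\ge3$ and $N\ge2$ we have $M_L>\frac17T^2P_N^{-T}$. For fixed $T$, the ratio $M_L/P_N^{-T}$ tends to $\kappa T^2/c_T>0.44\,T^2$ as $N\to\infty$.
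\end{corollary*}

\begin{proof}
Here $\nu>1$, so $P_N^{-T}<5.143\,e^{\pi^2/18}\nu^2<8.91\,\nu^2$. Also $T\nu=L+1$ and $L\ge4$, so $M_L\ge2L^2\ge\frac{32}{25}T^2\nu^2$. The limit follows from Theorems \ref{main}(d) and \ref{cot}.
\end{proof}

\section{Applications to non-linear dynamics}

All our stability statements are local. We do not estimate basins of attraction, which may shrink as $k$ grows.

\subsection{Interval maps}
Let $f$ be a $C^1$ map of an interval with $|f'|\le2$. The multiplier of any $T$-cycle is at least $-2^T$. Take $N=2$. For $T\le6$ we have $M_{T+1}\ge2(T+1)^2>2^T$, and $M_8>142>2^7$ by \eqref{easy}. So for each $T\le7$, one convex schedule with a single delay stabilizes every $T$-cycle with multiplier less than $1$, for all these maps at once. The value $P_2^{-T}<e^2$ falls short of $2^T$ for every $T\ge3$.

\subsection{H\'enon map}
For the standard parameters, one equilibrium of the H\'enon map has multipliers close to $3.26$ and $-0.092$. As noted in \cite{DST}, the method \eqref{const} cannot stabilize it. The polynomial $\mu(13-4\mu)/9$ has modulus less than $0.2$ at both multipliers. By Lemma \ref{blocks}, the equilibrium is locally asymptotically stable for the schedule
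\[
x_{2i+1}=f(x_{2i}),\qquad x_{2i+2}=\tfrac{13}9f(x_{2i})-\tfrac49f(x_{2i+1}).
\]
In this simplest case the schedule is a predictive control in the sense of \cite{DIS}.

\end{document}
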